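# A short proof of the limit law for extreme regression quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernozhukov (2005) proved that regression quantiles of order $\tau\sim k/T$ converge in law to the minimizer of a functional of a Poisson process. We give a short, self-contained proof under the same hypotheses. It treats the three tail types together and includes dependent data and joint convergence. We couple the samples so that their lowest observations converge, and then apply an elementary deterministic lemma. A separate final section proves the companion theorem for intermediate quantiles, with one hypothesis fewer.

## 1. Known results and what is new

We write [C] for Chernozhukov (2005) and follow its revised arXiv version. Its main result, Theorem 4.1, is Theorem 1 below. The related case $\tau T\to0$ was treated earlier by, among others, Smith (1994), Portnoy and Jurečková (1999) and Knight (2001).

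The proof in [C, §§9.1–9.4] has three parts.

1. It identifies the tail heterogeneity and the centring by analysing ratios of quantile spacings.
2. It proves weak convergence of a point process, citing Meyer's (1973) Poisson theorem and Kallenberg's (1973) criterion.
3. It writes a modified objective as a functional of that process, on a different state space for each tail type, with an extra divergence argument for heavy tails. It then cites the argmin theorem of Geyer (1996) and Knight (1999) for extended-valued convex processes, which rests on epi-convergence in distribution.

Chernozhukov and Fernández-Val (2011) build on this result and use the same framework. Chernozhukov, Fernández-Val and Kaji (2016) survey the area. I know of no simpler proof in the literature.

**The contribution here is the proof.** It invokes no lemma of [C] and none of the three theorems just named.

- Part 1 becomes a single inversion of a distribution function (Lemma 1). This also proves Theorem 3.1 of [C].
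- Part 3 becomes a short deterministic argument for the unmodified objective (Lemma 2). Dropping nonnegative terms gives a lower bound, and lowering the intercept gives an upper bound.
- For independent data, part 2 disappears. An explicit coupling gives almost sure convergence, using only the strong law and the law of uniform order statistics.
- For dependent data, we construct the coupling directly from the mixing hypothesis. The additional tools are Skorokhod's representation theorem, conditional distributions, and the marking and mapping properties of Poisson processes.

The individual devices are classical. The order-statistics coupling was used for stable limits by LePage, Woodroofe and Zinn (1981), and Bobbia, Dombry and Varron (2019) develop couplings for other tail estimators. Lemma 2 follows the usual two-inequality pattern of variational convergence, with a segment argument as in Hjort and Pollard (1993). Section 3.4 uses Meyer's blocking and Kallenberg's idea of combining void probabilities with means; what we need of both is proved here.

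## 2. The theorem

Let $Y\in\mathbb R$ and $X=(1,X_{-1}')'\in\mathbb R^d$. Put $\mu=EX$ and $e_1=(1,0,\dots,0)'$. Quantiles are defined by $F^{-1}(\tau)=\inf\{y:F(y)>\tau\}$. The model of [C] is as follows.

**(R0)** $F_Y^{-1}(\tau\mid x)=x'\beta(\tau)$ for $0<\tau\le\tau_0$ and all $x$ in the support $\mathbf X$ of $X$.

**(R1)** For some $\beta_r$, the variable $U=Y-X'\beta_r$ satisfies
$$P(U\le y\mid X=x)\sim K(x)F(y)\quad\text{as }y\downarrow s,\text{ uniformly on }\mathbf X.$$
Here $K$ is positive and continuous. The distribution function $F$ has lower endpoint $s\in\{0,-\infty\}$ and is of one of three types as $y\downarrow s$:

- Type 1 ($\xi=0$): $F(y+va(y))\sim e^vF(y)$ for $v\in\mathbb R$, where $a(y)=\int_s^yF(t)\,dt/F(y)$.
- Type 2 ($\xi>0$, $s=-\infty$) or type 3 ($\xi<0$, $s=0$): $F(vy)\sim v^{-1/\xi}F(y)$ for $v>0$.

**(R2)** $\mathbf X$ is compact and $EXX'$ is positive definite.

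With $y_T=F^{-1}(1/T)$, use the following notation. The vector $c$ is supplied by Lemma 1.

| Type | $a_T$ | $b_T$ | $I$ | $h(u)$ | $\eta(k)$ |
|---|---|---|---|---|---|
| 1 | $1/a(y_T)$ | $y_T$ | $\mathbb R$ | $e^u$ | $c+(\ln k)e_1$ |
| 2 | $-1/y_T$ | $0$ | $(-\infty,0)$ | $(-u)^{-1/\xi}$ | $-k^{-\xi}c$ |
| 3 | $1/y_T$ | $0$ | $(0,\infty)$ | $u^{-1/\xi}$ | $k^{-\xi}c$ |

In each case $h$ is an increasing homeomorphism from $I$ onto $(0,\infty)$.

Let $\hat\beta(\tau)$ be any measurable minimizer of $\sum_{t\le T}\rho_\tau(Y_t-X_t'\beta)$, where $\rho_\tau(u)=\tau u+(-u)^+$. Given a sequence with $T\tau_T\to k\in(0,\infty)$, put
$$\hat Z_T(k)=a_T\big(\hat\beta(\tau_T)-\beta_r-b_Te_1\big),\qquad V_t^T=a_T(U_t-b_T),\qquad \bar X=\frac1T\sum_{t\le T}X_t.$$

**Sampling.** A *box* is a set $(l,u)\times(B\cap\mathbf X)$, where $l<u$ are rational points of $I$ and $B$ is an open rectangle with rational corners. The data are either i.i.d. or satisfy the following condition.

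**(M)** The sequence $(Y_t,X_t)$ is stationary, and $\bar X\to\mu$ in probability. For each finite union $D$ of boxes, let $A_t^T=\{(V_t^T,X_t)\in D\}$, and let $\alpha_T$ be the strong mixing coefficient of the events $(A_t^T)_{t\le T}$. There are positive integers $p_n,q_n$ such that, with $t_n=n(p_n+q_n)$,
$$n\alpha_{t_n}(q_n)\to0,\qquad q_n/p_n\to0,\qquad p_{n+1}/p_n\to1,$$
$$\Delta_n:=\sum_{i=1}^{p_n-1}(p_n-i)\,P\big(A_1^{t_n}\cap A_{1+i}^{t_n}\big)=o(1/n).$$

The displayed conditions follow at once from the Meyer conditions of [C, Lemma 9.4]. The convergence of $\bar X$ is also used in [C, §9.3], and follows from the strong mixing assumed in [C, Lemma 9.5]. It cannot be omitted (see Section 4).

**The limit.** Let $\Gamma_i$ be the partial sums of i.i.d. unit exponentials, and let $\mathcal X_i$ be i.i.d. copies of $X$, independent of them. Put
$$J_i=\mathcal X_i'\eta(\Gamma_i),\qquad Q(z)=-k\mu'z+\sum_{i\ge1}(\mathcal X_i'z-J_i)^+,$$
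$$\mathcal Z=\{z:\ x'z\le\sup I\text{ for all }x\in\mathbf X\}.$$
Thus $\mathcal Z=\mathbb R^d$ for types 1 and 3.

**Theorem 1** ([C, Theorem 4.1]). *Assume (R0)–(R2), and let the data be i.i.d. or satisfy (M). Suppose $Q$ has almost surely a unique minimizer $Z_\infty(k)$ on $\mathcal Z$. Then*
$$\hat Z_T(k)\xrightarrow{d}Z_\infty(k),\qquad a_T\big(\hat\beta(\tau_T)-\beta(\tau_T)\big)\xrightarrow{d}Z_\infty(k)-\eta(k).$$
*The convergence is joint over any finitely many such $k$.*

## 3. Proof of Theorem 1

### 3.1 Population quantiles

Put $\eta_T(\tau)=a_T(\beta(\tau)-\beta_r-b_Te_1)$. Then $x'\eta_T(\tau)$ is the $\tau$-quantile of $V_1^T$ given $X_1=x$.

**Lemma 1.** *For each $u\in I$, uniformly in $x\in\mathbf X$,*
$$T\,P(V_1^T\le u\mid X_1=x)\to K(x)h(u).\tag{1}$$
*There is a vector $c$ such that, on $\mathbf X$, $x'c=-\ln K(x)$ for type 1 and $x'c=K(x)^\xi$ for types 2 and 3. Whenever $T\tau_T\to k\in(0,\infty)$,*
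$$\eta_T(\tau_T)\to\eta(k),\qquad x'\eta(k)=h^{-1}\big(k/K(x)\big).\tag{2}$$

*Proof.* Each tail condition excludes an atom at $s$ and gives $F(b_T+u/a_T)/F(y_T)\to h(u)$. If $h(u)<1$, then $b_T+u/a_T<y_T$, so
$$F(b_T+u/a_T)\le 1/T\le F(y_T).$$
Letting $h(u)\uparrow1$ shows that $TF(y_T)\to1$. Hence $TF(b_T+u/a_T)\to h(u)$ for all $u\in I$. In particular $b_T+u/a_T$ tends to $s$ from above, and (R1) gives (1).

Fix $x$, and take $u<h^{-1}(k/K(x))<v$ in $I$. By (1), for large $T$,
$$P(V_1^T\le u\mid x)<\tau_T<P(V_1^T\le v\mid x),$$
so $u\le x'\eta_T(\tau_T)\le v$. Thus $x'\eta_T(\tau_T)\to h^{-1}(k/K(x))$. Since $\mathbf X$ spans $\mathbb R^d$, the vector $\eta_T(\tau_T)$ converges. Let $c$ be its limit when $k=1$, with the sign reversed for type 2. Substituting the formula for $h^{-1}$ gives the stated forms of $x'c$ and $\eta(k)$. ∎

[C] normalizes $F$ so that $F^{-1}(\tau)=\mu'(\beta(\tau)-\beta_r)$. Then $\mu'\eta_T(1/T)=a_T(y_T-b_T)$, so $\mu'c=0$ for type 1 and $\mu'c=1$ otherwise. This completes Theorem 3.1 of [C].

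### 3.2 A deterministic lemma

Since $\rho_\tau(v-w)=\tau v-\tau w+(w-v)^+$, the vector $\hat Z_T=\hat Z_T(k)$ minimizes the convex function
$$Q_T(z)=-T\tau_T\bar X'z+\sum_{t\le T}(X_t'z-V_t^T)^+.$$

By (2), $J_i\in I$ and $J_i\ge h^{-1}(\Gamma_i/\max K)$. So almost surely
$$J_i\to\sup I,\quad\text{and every point of }\mathbf X\text{ is a cluster point of }(\mathcal X_i).\tag{3}$$
The first property gives $Q(-e_1)<\infty$. The second gives $Q(z)=\infty$ for $z\notin\mathcal Z$, because infinitely many terms then exceed a positive constant. Hence $Q$ has the same set $M$ of minimizers on $\mathcal Z$ as on $\mathbb R^d$.

**Lemma 2.** *Fix a realization satisfying (3). Suppose the points $(V_t^T,X_t)$ of the $T$-th sample can be listed as $(v_{T,i},x_{T,i})_{i\le T}$ so that, as $T\to\infty$, possibly along a subsequence:*

- **(A)** $\bar X\to\mu$;
- **(B)** $(v_{T,i},x_{T,i})\to(J_i,\mathcal X_i)$ *for each $i$;*
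- **(C)** *for each $L\in I$ there is $n$ such that, for large $T$, $v_{T,i}\ge L$ for all $n<i\le T$.*

*If $M$ is nonempty and bounded, then $\operatorname{dist}(\hat Z_T,M)\to0$.*

*Proof.* Suppose $z_T\to z$ along a subsequence. Keep only the first $n$ of the nonnegative terms of $Q_T$, and let $T\to\infty$ and then $n\to\infty$. By (A) and (B),
$$\liminf Q_T(z_T)\ge Q(z).\tag{4}$$

Next fix $Z\in M$ and $\varepsilon>0$, and put $w=Z-\varepsilon e_1$. Since $Z\in\mathcal Z$ and $\mathbf X$ is compact, some $L\in I$ satisfies $x'w\le L$ on $\mathbf X$. By (C), the terms of $Q_T(w)$ with $i>n$ eventually vanish. Therefore
$$\limsup Q_T(w)\le Q(w)\le Q(Z)+k\varepsilon.$$
Letting $\varepsilon\to0$ slowly enough with $T$, we obtain $w_T\to Z$ with
$$\limsup Q_T(w_T)\le Q(Z).\tag{5}$$

Suppose $\operatorname{dist}(\hat Z_T,M)>r>0$ along a subsequence. For large $T$, the segment from $w_T$ to $\hat Z_T$ contains a point $z_T$ at distance exactly $r$ from $M$. Convexity gives $Q_T(z_T)\le Q_T(w_T)$. The $z_T$ are bounded, so they have a cluster point $z$, which is at distance $r$ from $M$. But (4) and (5) give $Q(z)\le Q(Z)$, so $z\in M$. This is a contradiction. ∎

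It now suffices to realize the samples and $(\Gamma_i,\mathcal X_i)_{i\ge1}$ on one probability space so that the following holds.

> **(∗)** Every subsequence has a further subsequence along which (A)–(C) hold almost surely.

Indeed, Lemma 2 then gives $\hat Z_T(k)\to Z_\infty(k)$ in probability. Condition (∗) does not involve $k$, so the convergence is joint in $k$. Subtracting $\eta_T(\tau_T)\to\eta(k)$ gives the centred statement.

### 3.3 Independent data

The ratios $\Gamma_i/\Gamma_{T+1}$, $i\le T$, are distributed as the order statistics of $T$ uniform variables, and are independent of $(\mathcal X_i)$. Hence the pairs
$$\big(F_Y^{-1}(\Gamma_i/\Gamma_{T+1}\mid\mathcal X_i),\ \mathcal X_i\big),\qquad i\le T,$$
put in uniformly random order, form an i.i.d. sample from $(Y,X)$. List this sample by the index $i$.

The strong law gives (A), and also $T\Gamma_i/\Gamma_{T+1}\to\Gamma_i$. So (2) gives (B):
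$$v_{T,i}=\mathcal X_i'\eta_T(\Gamma_i/\Gamma_{T+1})\to\mathcal X_i'\eta(\Gamma_i)=J_i.$$
Quantile functions are nondecreasing. So for fixed $n$, large $T$ and all $i>n$,
$$v_{T,i}\ge\min_{x\in\mathbf X}x'\eta_T(\Gamma_n/\Gamma_{T+1})\to h^{-1}(\Gamma_n/\max K).$$
The limit exceeds any given $L\in I$ when $n$ is large, which gives (C). This proves Theorem 1 for i.i.d. data, with almost sure convergence under the coupling.

### 3.4 Dependent data

Assume (M). By (2), $J_i\le u$ if and only if $\Gamma_i\le K(\mathcal X_i)h(u)$. By marking and mapping, the *limit points* $(J_i,\mathcal X_i)$ therefore form a Poisson process with mean measure
$$\nu(du,dx)=K(x)\,dh(u)\,P(X\in dx).$$
Since $h$ is continuous, (1) also holds with $<$ in place of $\le$. Integrating over $x$ gives $TP(A_1^T)\to\nu(D)$ for every finite union $D$ of boxes.

**Step 1: void probabilities.** We show that
$$P(\text{no }A_t^T\text{ occurs},\ t\le T)\to e^{-\nu(D)}.\tag{6}$$

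First let $T=t_n$. Split the indices into $n$ blocks of length $p_n$, each followed by a gap of length $q_n$. The probability of an occurrence in some gap is at most $nq_nP(A_1^T)\to0$. By Bonferroni's inequalities, the probability $\theta_n$ of an occurrence in a given block satisfies
$$p_nP(A_1^T)-\Delta_n\le\theta_n\le p_nP(A_1^T).$$
So $n\theta_n\to\nu(D)$. Splitting off one block at a time, the probability of no occurrence in any block is within $n\alpha_T(q_n)\to0$ of $(1-\theta_n)^n$. This proves (6) along $(t_n)$.

For general $T$, take the largest $n$ with $S:=t_n\le T$. Then $S\sim T$, since $t_{n+1}/t_n\to1$. The events $\{V_1^T\le u\}$ and $\{V_1^S\le u\}$ are nested, since both are upper bounds on $U_1$. By (1), their symmetric difference has probability $o(1/T)$, and the same holds with $<$. Applying this at the finitely many endpoints of the boxes gives $P(A_1^T\triangle A_1^S)=o(1/T)$. So the probabilities in (6) for $T$ and $S$ differ by at most
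$$S\cdot o(1/T)+(T-S)\cdot O(1/T)\to0.$$

**Step 2: coupling.** Let $\Pi_T\in\{0,1\}^{\mathbb N}$ record, for each of the countably many boxes, whether it contains no sample point. Define $\Pi$ likewise for the limit points. A finite product of coordinates is the indicator that a finite union of boxes is empty. By (6) and inclusion–exclusion, $\Pi_T\xrightarrow{d}\Pi$.

By Skorokhod's theorem, realize these variables so that $\Pi_T\to\Pi$ almost surely. Then draw the $T$-th sample from its conditional law given $\Pi_T$, and draw $(\Gamma_i,\mathcal X_i)_{i\ge1}$ from its conditional law given $\Pi$.

Almost surely, every box containing a limit point now contains a sample point for all large $T$. For $i=1,\dots,T$ in turn, let $(v_{T,i},x_{T,i})$ be a not yet listed sample point nearest to $(J_i,\mathcal X_i)$. The limit points are distinct, because $K(\mathcal X_i)h(J_i)=\Gamma_i$. So (B) follows by induction on $i$.

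**Step 3: no extra low points.** For $L\in I$, put
$$N_T(L)=\#\{i:v_{T,i}<L\},\qquad N(L)=\#\{i:J_i<L\}.$$
By (B), $\liminf N_T(L)\ge N(L)$. By (1), $EN_T(L)\to h(L)\,EK(X)=EN(L)<\infty$. Dominated convergence now gives
$$E|N_T(L)-N(L)|=2E\big(N(L)-N_T(L)\big)^++EN_T(L)-EN(L)\to0.$$
So every subsequence has a further one along which, almost surely, (A) holds and $N_T(L)=N(L)$ eventually, for each rational $L\in I$. By (B), the indices with $v_{T,i}<L$ are then eventually exactly the finitely many with $J_i<L$. This gives (C), hence (∗), and completes the proof of Theorem 1. ∎

## 4. Two complements

**Minimizers always exist.** [C, Lemma 9.7] proves finiteness of the limit using a design condition of Portnoy and Jurečková. In fact (R2) and (3) directly imply that $M$ is nonempty and compact for every $k>0$.

To see this, put $f_n(v)=-k\mu'v+\sum_{i\le n}(\mathcal X_i'v)^+$, and let $|v|=1$. If $x'v>0$ for some $x\in\mathbf X$, then $f_n(v)\to\infty$ by (3). Otherwise $\mu'v<0$ by (R2), so $f_n(v)>0$. The increasing open sets $\{f_n>0\}$ thus cover the unit sphere. By compactness, $f_n\ge\delta>0$ on the sphere for some $n$, and so
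$$Q(z)\ge\delta|z|-\sum_{i\le n}|J_i|.$$
Since $Q$ is lower semicontinuous and finite at $-e_1$, the claim follows.

Lemma 2 therefore applies without any uniqueness assumption. In particular, $\hat Z_T(k)$ is always tight.

**The condition $\bar X\to\mu$ is needed.** Let $Y_t$ be i.i.d. uniform on $(0,2)$, and let $X_t=(1,\epsilon_t)'$. When $Y_t<1$, let $\epsilon_t$ be a fresh fair sign. Otherwise let it equal one fair sign drawn once for the whole sequence. The rare events are independent for large $T$, and every hypothesis except $\bar X\to\mu$ holds.

For $k=3/2$, the unique minimizer of $Q$ passes through the lowest limit point of each sign. But one sign occupies three quarters of the sample. Since $1<3k/4<2$, the estimator passes through the second lowest point of that sign, and its limit law is different.

## 5. Intermediate order quantiles

This section is not needed for Theorem 1. It proves the other limit theorem of [C].

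Normalize $F^{-1}(\tau)=\mu'(\beta(\tau)-\beta_r)$ and assume the following, as in [C].

**(R3)** $\beta$ is differentiable near $0$, the derivative $g=(F^{-1})'$ is regularly varying at $0$ with index $-\xi-1$, and $x'\dot\beta(\tau)\sim g(\tau/K(x))/K(x)$ uniformly on $\mathbf X$.

**(M′)** The data are stationary and strongly mixing, with $\alpha_j=O(j^{-\phi})$ for some $\phi>2$. Also $P(U_1\le y,\,U_{1+j}\le y)\le C\,P(U_1\le y)^2$ for all $j\ge1$ and all $y$ near $s$.

I.i.d. data satisfy (M′). Fix $m>1$ and put
$$H(x)=K(x)^\xi,\qquad\lambda=\int_1^mv^{-\xi-1}dv,\qquad G=\lambda E[XX'/H(X)],$$
$$\sigma(\tau)=\mu'\big(\beta(m\tau)-\beta(\tau)\big),\qquad\tilde Z_T(l)=\frac{\sqrt{l\tau T}}{\sigma(l\tau)}\big(\hat\beta(l\tau)-\beta(l\tau)\big).$$

**Theorem 2** ([C, Theorem 5.1]). *Assume (R0)–(R3) and (M′), and let $\tau\to0$ with $\tau T\to\infty$. For finitely many $l_i>0$, the vectors $\tilde Z_T(l_i)$ converge jointly to centred normal vectors with cross-covariances*
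$$G^{-1}E[XX']\,G^{-1}\min(l_i,l_j)/\sqrt{l_il_j}.$$
*Moreover, $\bar X'(\hat\beta(ml\tau)-\hat\beta(l\tau))/\sigma(l\tau)\to1$ in probability for each $l>0$.*

For dependent data, [C, Lemma 9.6(ii)] also requires $\tau^{1-2/\gamma}/T\to0$ for a suitable $\gamma\in(0,1)$. That forces $\tau T$ to grow like a power of $T$, and it is not needed here. We use the uniform convergence theorem for regularly varying functions, Lyapunov's central limit theorem, and the mixing inequality $|\operatorname{Cov}(A,B)|\le4\alpha\|A\|_\infty\|B\|_\infty$.

*Proof.* Put $k=\tau T$ and $\delta=\sigma(\tau)/\sqrt k$, and define
$$S_T(z)=k^{-1/2}\sum_{t\le T}X_t\big(\mathbf 1\{Y_t\le X_t'(\beta(\tau)+\delta z)\}-\tau\big).$$
Let $W_T(l)$ denote $S_T(0)$ with $l\tau$ in place of $\tau$.

*Mean.* We have $g(v\tau)/g(\tau)\to v^{-\xi-1}$ locally uniformly in $v>0$. Hence
$$\sigma(\tau)\sim\lambda\tau g(\tau),\qquad x'\dot\beta(v\tau)\sim H(x)v^{-\xi-1}g(\tau),\tag{7}$$
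uniformly in $x$ and locally uniformly in $v$. By the mean value theorem,
$$x'\big[\beta(\tau+r\tau/\sqrt k)-\beta(\tau)\big]/\delta\to rH(x)/\lambda,$$
uniformly in $x$ and bounded $r$. The conditional quantile functions are continuous and strictly increasing near $0$. Inverting them gives, uniformly in $x$,
$$F_Y\big(x'(\beta(\tau)+\delta z)\mid x\big)=\tau+\tau k^{-1/2}\big(\lambda x'z/H(x)+o(1)\big),\tag{8}$$
with value exactly $\tau$ at $z=0$. Thus $ES_T(0)=0$ and $ES_T(z)\to Gz$.

*Variance.* Fix $z$ and the $l_i$. Let $B_t=\mathbf 1\{U_t\le F^{-1}(L\tau)\}$, with $L$ a large constant. By (R1), $E(B_t\mid X_t)\sim K(X_t)L\tau$ uniformly. So for large $T$, $B_t$ dominates the $t$-th indicators in $S_T(z)$, $S_T(0)$ and each $W_T(l_i)$. Also $EB_1B_{1+j}=O(\tau^2)$, uniformly in $j\ge1$.

Let $\zeta_t$ be a centred function of $(Y_t,X_t)$, depending on $T$, with $|\zeta_t|=O(B_t+\tau)$. Then $|E\zeta_1\zeta_{1+j}|=O(\min(\tau^2,j^{-\phi}))$. The sum over $j\ge1$ is $O(\tau^{2-2/\phi})=o(\tau)$. So, uniformly over index sets $A$,
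$$\operatorname{Var}\sum_{t\in A}\zeta_t=|A|\big(E\zeta_1^2+o(\tau)\big).\tag{9}$$
By (8), the centred summands of $\sqrt k\,(S_T(z)-S_T(0))$ have second moment $O(\tau/\sqrt k)$. Hence
$$S_T(z)=W_T(1)+Gz+o_P(1).\tag{10}$$

*Normality.* A linear combination of the coordinates of the $W_T(l_i)$ has the form $k^{-1/2}\sum_t\zeta_t$. Direct calculation shows that $E\zeta_1^2/\tau$ tends to the variance corresponding to the cross-covariances $E[XX']\min(l_i,l_j)/\sqrt{l_il_j}$.

Since $\phi>2$, we can choose $0<b<a<1/3$ with $a+b\phi>1$. Use blocks of length $p=\lfloor T^a\rfloor$ separated by gaps of length $q=\lfloor T^b\rfloor$. The $o(T)$ indices outside complete blocks are negligible by (9). Replacing the block sums by independent copies changes the characteristic function by $O(T\alpha_q/p)\to0$.

The count $R=\sum_{t\le p}B_t$ satisfies $R^4\le R+2p^2R(R-1)$. So each block sum has fourth moment $O(p\tau+p^4\tau^2)$, and the Lyapunov sum is
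$$\frac{T}{pk^2}\,O(p\tau+p^4\tau^2)=O(1/k+p^3/T)\to0.$$
With (9), this shows that the $W_T(l_i)$ are jointly asymptotically normal with the cross-covariances above.

*The minimizer.* We use Minty's (1962) monotonicity device. Up to a positive factor, $S_T(z)$ is a subgradient at $z$ of the convex objective minimized by $\tilde Z_T(1)$. So $S_T(z)'(z-\tilde Z_T(1))\ge0$.

Let $(r_T,v_T)$ be the unit vector in the direction of $(1,\tilde Z_T(1))$. The sequence $(W_T(1),r_T,v_T)$ is tight. By (10), any subsequential limit in law $(W,r,v)$ almost surely satisfies
$$(W+Gz)'(rz-v)\ge0$$
for all rational $z$, and hence for all $z$. Take $z=G^{-1}(\varepsilon w-W)$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This gives $w'(rG^{-1}W+v)\le0$ for all $w$, so $v=-rG^{-1}W$. Since $(r,v)$ is a unit vector, $r>0$. By continuous mapping,
$$\tilde Z_T(1)=v_T/r_T=-G^{-1}W_T(1)+o_P(1).$$
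Applying this to each sequence $l_i\tau$ proves the first assertion.

Finally, by (7), the vector $(\beta(m\tau)-\beta(\tau))/\sigma(\tau)$ is bounded, and its inner product with $\mu$ is $1$. Replacing $\beta$ by $\hat\beta$ changes it by $O_P(k^{-1/2})$, because $\sigma(m\tau)=O(\sigma(\tau))$. Mixing gives $\bar X\to\mu$ in probability. This proves the second assertion for $l=1$, and replacing $\tau$ by $l\tau$ gives the general case. ∎
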